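\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}

\title[A Short Proof of Strong Convergence of Balanced Urns]
{A Short Proof of Strong Convergence of Infinite Color Balanced Urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandyopadhyay, Janson and Thacker proved that a balanced urn with countably
many colors converges almost surely when its replacement matrix is
\emph{uniformly ergodic}. We give a short self-contained proof. It uses the law
of large numbers for bounded martingale differences and the fact that averaging
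a sequence cannot increase its upper limit. By a separate argument we show that
irreducibility and \emph{positive recurrence} already suffice, which confirms a
conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

In an irreducible P\'olya urn with finitely many colors, the proportions of the
colors converge almost surely to a deterministic vector \cite{AK}. Urns with
infinitely many colors go back to Blackwell and MacQueen \cite{BM}, and general
balanced replacement schemes for them were studied by Bandyopadhyay and Thacker
\cite{BT} and by Mailler and Marckert \cite{MM}. For countably many colors,
Bandyopadhyay, Janson and Thacker \cite{BJT} obtained almost sure convergence
under uniform ergodicity. The main purpose of this note is to derive their
theorem from one elementary inequality.

\subsection{Model}
Let $S$ be a finite or countably infinite set of colors. The \emph{replacement
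matrix} $R$ is a stochastic matrix on $S$, with rows $R_z$, $z\in S$. The urn
starts from a deterministic non-negative vector $U_0=(U_{0,v})_{v\in S}$ of
total mass $t\in(0,\infty)$. The chosen colors $Z_0,Z_1,\ldots$ and the
configurations $U_1,U_2,\ldots$ are generated by
\begin{equation}
\label{Eq:Model}
\bP(Z_n=z\mid\FF_n)=\frac{U_{n,z}}{n+t},
\qquad U_{n+1}=U_n+R_{Z_n},
\end{equation}
where $\FF_n:=\sigma(Z_0,\ldots,Z_{n-1})$ is the past at time $n$. Put
\[
\mu_n:=\frac{U_n}{n+t},\qquad
N_{n,v}:=\sum_{k=0}^n\bone_{\{Z_k=v\}},\qquad N_n:=(N_{n,v})_{v\in S}.
\]
Measures are row vectors and functions are column vectors, so that
$\mu f=\sum_v\mu_vf(v)$ and $(Rf)(u)=\sum_vR(u,v)f(v)$. The indicator function
of the color $v$ is $\bone_v$.

\subsection{Main Result}
Suppose that $R$ has a stationary distribution $\pi$. We use the following form
of uniform ergodicity, which is the one in \cite{BJT}.

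\begin{definition}
The matrix $R$ is \emph{uniformly ergodic} if, for some $C>0$ and $0<\rho<1$,
\begin{equation}
\label{Eq:UE}
|R^m(u,v)-\pi_v|\le C\rho^m\qquad\text{for all $u,v\in S$ and $m\ge1$.}
\end{equation}
\end{definition}

\begin{theorem}[Bandyopadhyay, Janson and Thacker \cite{BJT}]
\label{Thm:Main}
Let $R$ be irreducible, aperiodic and positive recurrent, and let its stationary
distribution $\pi$ satisfy \eqref{Eq:UE}. Then, for every $U_0$, as
$n\to\infty$,
\begin{enumerate}
\item $U_n/(n+t)\longrightarrow\pi$ a.s.;
\item $N_n/(n+1)\longrightarrow\pi$ a.s.
\end{enumerate}
Both limits hold in each coordinate and in $\ell_1(S)$.
\end{theorem}

\subsection{Background and Motivation}
Convergence in probability in (i) is due to \cite{BT,MM}. The proof of
Theorem~\ref{Thm:Main} in \cite{BJT} represents the chosen colors as a branching
Markov chain on a random recursive tree. It bounds covariances given the tree,
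estimates generating functions of depths and distances in the tree, and then
applies a strong law of Lyons for correlated random variables.

Mailler and Villemonais \cite{MV} prove almost sure convergence, also for
unbalanced urns, by stochastic approximation under a Lyapunov condition. Janson,
Mailler and Villemonais \cite{JMV} combine martingale methods with the spectral
theory of $R$. Their results cover the uniformly ergodic case and also give
rates and fluctuations, which we do not consider. Related convergence results
for self-interacting chains are due to Del Moral and Miclo \cite{DM}.

Our proof needs no tree, no spectral theory and no estimate of the mean or
variance of $U_n$. It rests on the observation that the upper limit of the
averages of $f(Z_k)$ cannot decrease when $f$ is replaced by $Rf$. The closest
earlier idea that we know is in Breiman's proof \cite{Br} of a strong law for
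Markov chains, where the martingale law of large numbers is used to pass from
the averages of $f$ to those of $Rf,R^2f,\ldots$. A similar iteration is used
for tree-indexed chains in \cite{Ya}. The martingale law is also a standard way
to compare the draws from an urn with its composition; see, for example,
\cite[Lemma~1]{Ve}. For an urn, each step of Breiman's iteration produces an
extra Ces\`aro average. We dispose of it by asking only for an inequality
between upper limits.

\subsection{Discussion on the assumption of uniform ergodicity}
It is conjectured in \cite{BJT} (Conjecture~1.3 of the arXiv version) that
\eqref{Eq:UE} can be dropped from Theorem~\ref{Thm:Main}. The results of
\cite{MV,JMV} need additional Lyapunov or spectral hypotheses, and we know of no
earlier proof of the conjecture. We show that it is true, even without
aperiodicity.

\begin{theorem}
\label{Thm:PR}
The conclusions of Theorem~\ref{Thm:Main} hold for every $U_0$ whenever $R$ is
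irreducible and positive recurrent, with stationary distribution $\pi$.
\end{theorem}

The proof compares the urn with its conditional mean given a much earlier time.
This scheme comes from the strong laws for branching processes of Asmussen and
Hering \cite{AH} and of Engl\"ander, Harris and Kyprianou \cite{EHK}. They
control the conditional mean through hypotheses on uniform mixing or on the
spread of the population. Here Lemma~\ref{Lem:Far} takes the place of such
hypotheses.

\subsection{Outline}
Section~\ref{Sec:Comparison} proves the inequality between upper limits, and
Section~\ref{Sec:Proof} deduces Theorem~\ref{Thm:Main} from it.
Section~\ref{Sec:PR}, which is not needed for the main result, proves
Theorem~\ref{Thm:PR}.

\section{Comparison of the chosen colors and the urn configuration}
\label{Sec:Comparison}

For a bounded function $f:S\to\mathbb{R}$, define the random variable
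\[
L(f):=\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}f(Z_k).
\]

\begin{lem}
\label{Lem:Comparison}
For every stochastic matrix $R$ and every bounded $f$,
\begin{equation}
\label{Eq:Comparison}
L(f)\le\limsup_{n\to\infty}\mu_nf=L(Rf)\qquad\text{a.s.}
\end{equation}
\end{lem}

\begin{proof}
The equality follows on dividing $U_nf=U_0f+\sum_{k<n}(Rf)(Z_k)$ by $n+t$.

By \eqref{Eq:Model}, $M_n:=\sum_{k<n}\bigl(f(Z_k)-\mu_kf\bigr)$ is a martingale
with increments bounded by $b:=2\sup|f|$. Therefore
\begin{equation}
\label{Eq:LLN}
\frac{M_n}{n}=\frac1n\sum_{k=0}^{n-1}f(Z_k)-\frac1n\sum_{k=0}^{n-1}\mu_kf
\longrightarrow0\qquad\text{a.s.}
\end{equation}
(We recall the standard reason. The increments are orthogonal, so
$\bE M_n^2\le b^2n$. Thus $\sum_j(M_{j^2}/j^2)^2$ has finite mean, and
$M_{j^2}/j^2\to0$ a.s. Finally, $|M_n-M_{j^2}|\le2jb$ for $j^2\le n<(j+1)^2$.)

By \eqref{Eq:LLN}, $L(f)$ is a.s.\ the upper limit of the Ces\`aro averages of
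the sequence $(\mu_kf)$. This is at most the upper limit of the sequence itself.
\end{proof}

\section{Proof of the Main Result}
\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Fix $v\in S$ and let $f:=\bone_v-\pi_v$. Then $(R^mf)(u)=R^m(u,v)-\pi_v$, so
$|R^mf|\le C\rho^m$ by \eqref{Eq:UE}. Apply Lemma~\ref{Lem:Comparison} to
$f,Rf,R^2f,\ldots$. Almost surely, for all $m\ge1$,
\[
L(f)\le\limsup_{n\to\infty}\mu_nf=L(Rf)\le\cdots\le L(R^mf)\le C\rho^m.
\]
Letting $m\to\infty$ gives $L(f)\le0$ and $\limsup_n\mu_nf\le0$. The same
argument applies to $-f$. Hence, almost surely,
\[
\frac{U_{n,v}}{n+t}-\pi_v=\mu_nf\longrightarrow0,
\qquad
\frac{N_{n,v}}{n+1}-\pi_v=\frac1{n+1}\sum_{k=0}^nf(Z_k)\longrightarrow0.
\]
As $S$ is countable, a.s.\ these limits hold for all $v$ at once. Convergence in
$\ell_1$ follows by dominated convergence, because every probability vector $p$
satisfies
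\begin{equation}
\label{Eq:Scheffe}
\|p-\pi\|_1=2\sum_{v\in S}(\pi_v-p_v)^+,
\end{equation}
and $(\pi_v-p_v)^+\le\pi_v$.
\end{proof}

\section{Strong convergence under positive recurrence}
\label{Sec:PR}

From now on $R$ is only assumed to be irreducible and positive recurrent. Then
$Q:=(I+R)/2$ is irreducible and aperiodic, with the same stationary distribution
$\pi$. We use the classical facts that a chain with such a transition matrix
a.s.\ visits every state, has finite mean return times, and satisfies
$\nu Q^k\to\pi$ in $\ell_1$ for every initial distribution $\nu$ (see
\cite[Chapter~XV]{Fe} and \eqref{Eq:Scheffe}). We also use Azuma's inequality
\cite{Az}: if $D_k$ are finitely many martingale differences and $|D_k|\le c_k$
for constants $c_k$, then
\[
\bP\Bigl(\Bigl|\sum_kD_k\Bigr|>\varepsilon\Bigr)
\le2\exp\Bigl(-\frac{\varepsilon^2}{2\sum_kc_k^2}\Bigr),\qquad\varepsilon>0.
\]

For $n\ge1$, let $\gamma_n:=2/(n+t+1)\in(0,1)$ and
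$K_n:=(1-\gamma_n)I+\gamma_nQ$. The recursion \eqref{Eq:Model} takes the usual
stochastic approximation form (compare \cite{MV,JMV})
\begin{equation}
\label{Eq:SA}
\mu_{n+1}=\mu_nK_n+\frac{R_{Z_n}-\mu_nR}{n+t+1},
\end{equation}
where the last term has conditional mean zero given $\FF_n$. For $1\le m\le n$
put $P_{m,n}:=K_m\cdots K_{n-1}$, with $P_{n,n}:=I$. Expanding the product gives
\begin{equation}
\label{Eq:Mixture}
P_{m,n}=\sum_{k\ge0}\bP(B_{m,n}=k)\,Q^k,
\end{equation}
where $B_{m,n}$ is a sum of independent Bernoulli variables with means
$\gamma_m,\ldots,\gamma_{n-1}$. Uniformly in $1\le m\le n$,
\begin{equation}
\label{Eq:B}
\operatorname{Var}B_{m,n}\le\bE B_{m,n}=2\log(n/m)+O(1).
\end{equation}

Fix a color $v$. The first lemma shows that the noise in \eqref{Eq:SA} between
times $\sqrt n$ and $n$ is negligible.

\begin{lem}
\label{Lem:Noise}
With $m=\lceil\sqrt n\,\rceil$, we have
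$\mu_n\bone_v-\mu_mP_{m,n}\bone_v\to0$ a.s.\ as $n\to\infty$.
\end{lem}

\begin{proof}
By \eqref{Eq:SA}, the sequence $\mu_kP_{k,n}\bone_v$, $m\le k\le n$, is a
martingale. Its increment from $k$ to $k+1$ is at most $1/(k+1)$ in absolute
value, since $0\le P_{k+1,n}\bone_v\le1$. As
$\sum_{k\ge m}(k+1)^{-2}\le1/m\le1/\sqrt n$, Azuma's inequality gives
\[
\bP\bigl(|\mu_n\bone_v-\mu_mP_{m,n}\bone_v|>\varepsilon\bigr)
\le2e^{-\varepsilon^2\sqrt n/2}.
\]
This is summable in $n$ for every $\varepsilon>0$, so the Borel--Cantelli lemma
applies.
\end{proof}

Let $(X_k)_{k\ge0}$ be a Markov chain with transition matrix $Q$, started at $u$
under $\bP_u$, and put
\[
\tau:=\min\{k\ge0:X_k=v\},\qquad h_j(u):=\bP_u(\tau>j),\qquad
j_n:=\lfloor\log n\rfloor.
\]
The second lemma shows that most of the mass of the urn at time $n$ lies on
colors from which the chain is likely to reach $v$ within $\log n$ steps.

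\begin{lem}
\label{Lem:Far}
As $n\to\infty$, $Y_n:=\mu_nh_{j_n}\to0$ a.s.
\end{lem}

\begin{proof}
We have $(Qh_j)(u)=\bP_u(X_1\ne v,\ldots,X_{j+1}\ne v)$. For $u\ne v$ this
equals $h_{j+1}(u)$, which is at most $h_j(u)$. For $u=v$ it is the probability
$q_j$ that the return time to $v$ exceeds $j+1$. Thus $Qh_j\le h_j+q_j$, and
$\sum_jq_j<\infty$ because the mean return time is finite. Since
$h_{j_{n+1}}\le h_{j_n}$, it follows from \eqref{Eq:SA} that
\[
\bE[Y_{n+1}\mid\FF_n]\le\mu_nK_nh_{j_n}\le Y_n+\gamma_nq_{j_n}.
\]
At most $e^{j+1}$ indices $n$ have $j_n=j$, and each of them has
$\gamma_n\le2e^{-j}$. Hence $\sum_n\gamma_nq_{j_n}\le2e\sum_jq_j<\infty$.
Therefore $Y_n+\sum_{k\ge n}\gamma_kq_{j_k}$ is a non-negative supermartingale,
and $Y_n$ converges a.s. (This is the simplest case of the argument of Robbins
and Siegmund \cite{RS}.)

It remains to identify the limit. By \eqref{Eq:SA},
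$\bE\mu_n=(\bE\mu_1)P_{1,n}$. By \eqref{Eq:B} and Chebyshev's inequality,
$B_{1,n}\to\infty$ in probability, so \eqref{Eq:Mixture} gives $\bE\mu_n\to\pi$
in $\ell_1$. Hence, for each fixed $j$,
\[
\limsup_{n\to\infty}\bE Y_n\le\lim_{n\to\infty}(\bE\mu_n)h_j=\pi h_j.
\]
The right side tends to $0$ as $j\to\infty$, since $\tau<\infty$ a.s.\ from
every starting state. By Fatou's lemma, $\lim_nY_n=0$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:PR}]
Let $\delta_i:=\sup_{k\ge i}|Q^k(v,v)-\pi_v|$ for $i\ge0$, and $\delta_i:=1$ for
$i<0$. Then $\delta_i\le1$, and $\delta_i\to0$ as $i\to\infty$. For $k\ge j$,
the Markov property gives
\begin{align*}
Q^k(u,v)-\pi_v
&=\sum_{i=0}^j\bP_u(\tau=i)\bigl(Q^{k-i}(v,v)-\pi_v\bigr)\\
&\qquad+\bE_u\bigl[(\bone_v(X_k)-\pi_v)\bone_{\{\tau>j\}}\bigr].
\end{align*}
Consequently
\[
|Q^k(u,v)-\pi_v|\le\delta_{k-j}+h_j(u),
\]
and this bound is trivial for $k<j$. Take $m=\lceil\sqrt n\,\rceil$ and $j=j_m$.
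Average the bound over $u$ with law $\mu_m$, and over $k$ with the law of
$B_{m,n}$. By \eqref{Eq:Mixture},
\[
|\mu_mP_{m,n}\bone_v-\pi_v|\le\bE\,\delta_{B_{m,n}-j_m}+Y_m.
\]
By \eqref{Eq:B}, $B_{m,n}-j_m$ has mean $\frac12\log n+O(1)$ and variance
$O(\log n)$, so it tends to infinity in probability. The first term on the right
therefore tends to $0$. The second tends to $0$ a.s.\ by Lemma~\ref{Lem:Far}.
Lemma~\ref{Lem:Noise} now gives $\mu_n\bone_v\to\pi_v$ a.s., and \eqref{Eq:LLN}
with $f=\bone_v$ gives $N_{n,v}/(n+1)\to\pi_v$ a.s. Since $v$ was arbitrary,
convergence in $\ell_1$ follows from \eqref{Eq:Scheffe} as before.
\end{proof}

\end{document}
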